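\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\scal}[2]{\langle #1, #2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The range of the ultra-hyperbolic operator on pseudo $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Froehly and Markina proved that the ultra-hyperbolic operator $\Delta_{r,s}$ on a pseudo $H$-type group, $s>0$, is locally solvable, and has a tempered fundamental solution, exactly when $r=0$. For $r>0$ we determine all $f$ for which $\Delta_{r,s}u=f$ can be solved. A solution exists near a point if and only if an explicit Cauchy--Szeg\H{o} integral of $f$ continues analytically there. For $f$ in the Sobolev space $H^\sigma$ one can then take $u\in H^{\sigma+1/2-\varepsilon}$, but in general not $u\in H^{\sigma+1/2}$. We also describe the range on globally defined smooth functions. Finally, for all $r\ge0$ and $s>0$ we show that a tempered solution exists if and only if $f$ annihilates the Schwartz functions in the kernel.
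\\
{\bf keywords:} ultra-hyperbolic operator, local solvability, Cauchy--Szeg\H{o} integral, division of distributions
\\
{\bf MSC 2020:} primary: 35A01, secondary: 22E25, 43A80
\end{abstract}

\section{Introduction}

When a differential operator fails to be solvable, the next problem is to describe its range. We treat this problem for the ultra-hyperbolic operator
\[
\Delta_{r,s}=\big(X_1^2+\ldots+X_n^2\big)-\big(X_{n+1}^2+\ldots+X_{2n}^2\big)
\]
on a pseudo $H$-type group $G_{r,s}$ with $s>0$. W.~Bauer, A.~Froehly and I.~Markina \cite{BFM} constructed tempered fundamental solutions for $r=0$. For $r>0$ they proved that there is no fundamental solution and that $\Delta_{r,s}$ is not locally solvable. The obstruction is a Schwartz function in the kernel, as in the work of L.~Corwin and L.~P.~Rothschild \cite{CR}. The solvability of much larger classes of second order operators on 2-step nilpotent groups was decided by D.~M\"uller and F.~Ricci \cite{MR1,MR2}. These results concern solvability for \emph{all} right-hand sides.

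The model for a result on \emph{individual} right-hand sides is the theorem of P.~Greiner, J.~J.~Kohn and E.~M.~Stein \cite{GKS}: Lewy's equation with datum $f$ is solvable near $p$ if and only if the Cauchy--Szeg\H{o} projection of $f$ is real analytic near $p$. D.~Geller \cite{Ge} extended it to transversally elliptic operators on the Heisenberg group. Relative fundamental solutions were obtained by T.~Godoy and L.~Saal \cite{GS} for an indefinite sub-Laplacian on that group, and by M.~Peloso and F.~Ricci \cite{PR} for the Kohn Laplacian on quadrics. We know of no earlier description of the range of $\Delta_{r,s}$ for $r>0$. This operator is not transversally elliptic, and its type changes from elliptic to hyperbolic oscillators across the light cone in the dual of the center. As a result, real analyticity is no longer the right condition (Remark \ref{rem:analytic}).

We prove the following, where $r>0$ in (a)--(c).
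\begin{itemize}
\item[(a)] Let $f$ be a compactly supported distribution and $\mathcal C_tf$, $t>0$, its convolution with the explicit kernel \eqref{eq:kernel}. Then $\Delta_{r,s}u=f$ is solvable near $p$ if and only if, over some neighborhood of $p$, the family $\mathcal C_tf$ continues holomorphically across $t=0$ (Theorem \ref{thm:local}).
\item[(b)] In that case smooth data have smooth solutions, and data in $H^\sigma$ have solutions in $H^{\sigma'}$ for every $\sigma'<\sigma+\frac12$. The endpoint fails for every $\sigma$ (Theorem \ref{thm:reg}).
\item[(c)] The same condition, imposed at large scales, characterizes $\Delta_{r,s}C^\infty(G_{r,s})$ (Theorem \ref{thm:global}).
\item[(d)] For all $r\ge0$ the space $\Delta_{r,s}\cS'(G_{r,s})$ is the annihilator of the kernel of $\Delta_{r,s}$ in $\cS(G_{r,s})$ (Theorem \ref{thm:temp}).
\end{itemize}
The non-existence theorems of \cite{BFM} correspond to the single datum $f=\delta_0$, see Corollary~\ref{cor:point}.

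Our strategy is to measure the failure of solvability at each central frequency $\eta$. On a ball of radius $R$ the operator can be inverted at a cost $e^{CR^2\lambda(\eta)}$, where $\lambda(\eta)$ is at most a constant times the distance from $\eta$ to the light cone. We deduce this from an uncertainty principle for the Schr\"odinger group of $\Delta_{r,s}$. The use of this group and of its Gaussian kernel goes back to \cite{MR1}, and the kernel also underlies the formulas in \cite{BFM}. We then show that only the first $O(R^2\lambda(\eta))$ null modes cause the loss, and that the condition in (a) compensates for it.

The paper is organized as follows. Section \ref{s:groups} contains a normal form for the structure matrices. In Section \ref{s:op} we define the Cauchy--Szeg\H{o} integral, and in Section \ref{s:est} we prove the a priori estimates. Section \ref{s:local} is devoted to (a), Section \ref{s:reg} to (b) and (c), and Section \ref{s:temp} to (d).

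\section{Pseudo $H$-type groups}\label{s:groups}

Let $s>0$, $m=r+s$ and $q(\eta)=|\eta_+|^2-|\eta_-|^2$ for $\eta=(\eta_+,\eta_-)\in\RR^r\times\RR^s$. Denote the associated bilinear form by $\scal\cdot\cdot_{r,s}$. An \emph{admissible module} is a real vector space $V$ with a non-degenerate symmetric form $\scal\cdot\cdot_V$ and a linear family of skew-adjoint maps $J_z$, $z\in\RR^m$, with $J_z^2=-q(z)$. The form has signature $(n,n)$, see \cite{Ci}. With the bracket given by $\scal z{[x,y]}_{r,s}=\scal{J_zx}y_V$, the group $G=G_{r,s}$ is $V\times\RR^m$ with the product
\[
(x,z)(y,w)=\big(x+y,\,z+w+\tfrac12[x,y]\big).
\]
The $X_j$ are the left-invariant vector fields of an orthonormal basis of $V$. The operator $\Delta=\Delta_{r,s}$ does not depend on the choice of this basis.

We choose it as follows. The maps $J_{e_1},\ldots,J_{e_m}$ generate a finite group. Take an invariant inner product $(\cdot,\cdot)$ and write $\scal xy_V=(Tx,y)$. Then $J_{e_k}$ commutes with $T$ for $k\le r$ and anticommutes with $T$ for $k>r$. Put $x\cdot y=(|T|x,y)$ and $\tau=T|T|^{-1}$. In suitable coordinates $V$ is Euclidean $\RR^{2n}$ and $\tau=\mathrm{diag}(1_n,-1_n)$. We set $P(x)=\tau x\cdot x$ and define skew-symmetric matrices by $x\cdot B_\eta y=\eta\cdot[x,y]$. Then $B_\eta=-\tau J_{(\eta_+,-\eta_-)}$, so that
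\begin{equation}\label{eq:cliff}
(\tau B_\eta)^2=-q(\eta).
\end{equation}
Moreover, $B_+=B_{(\eta_+,0)}$ commutes with $\tau$, and $B_-=B_{(0,\eta_-)}$ anticommutes with $\tau$.

\begin{lemma}\label{lem:normal}
Let $r>0$, $\eta\in\RR^m$, $a=|\eta_+|-|\eta_-|$ and $b=|\eta_+|+|\eta_-|$. Then $n$ is even, and there are orthonormal coordinates $(x',x'')\in\RR^n\times\RR^n$ in which
\[
\tau(x',x'')=(x'',x'),\qquad B_\eta(x',x'')=(aIx',\,bIx''),
\]
where $I$ is the standard complex structure of $\RR^n$.
\end{lemma}
\begin{proof}
By \eqref{eq:cliff} the matrices $B_\pm$ commute and $B_\pm^2=-|\eta_\pm|^2$. Write $\eta_\pm=|\eta_\pm|e_\pm$ with unit vectors $e_\pm$, and put $I=B_{(e_+,0)}$, $E=-IB_{(0,e_-)}$. Then $E$ is a symmetric involution which commutes with $I$ and anticommutes with $\tau$, and $B_\eta=I(|\eta_+|+|\eta_-|E)$. Now write $x=x'+\tau x''$ with $x',x''\in\ker(E+1)$.
\end{proof}

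For $g=(x,z)$ let $|g|^2=|x|^2+|z|$, $U_R=\{|g|<R\}$ and $d_\rho g=(\rho x,\rho^2z)$. We write $D=-i\partial$ and $\jp\eta=(1+|\eta|^2)^{1/2}$. The pairing $\scal f\varphi$ extends the $L^2$ product, and $\|\cdot\|$ is the $L^2$ norm.

Let $Y_i$ be the \emph{right}-invariant vector fields that agree with the coordinate derivatives at $0$. Put $\mathsf L=(-\sum Y_i^2)^{1/2}$, and let $W^\sigma$ be the Sobolev space with norm $\|f\|_\sigma=\|\jp{\mathsf L}^\sigma f\|$. It coincides locally with $H^\sigma$. For integers $\sigma\ge0$ its norm is equivalent to the sum of the $L^2$ norms of the right-invariant derivatives of order at most $\sigma$. A bounded operator on $L^2(G)$ that commutes with left translations commutes with the $Y_i$ and $\mathsf L$, and it acts with the same norm on every $W^\sigma$.

\begin{remark}\label{rem:shift}
Let $F$ be an even function of polynomial growth whose Fourier transform is supported in $[-\delta,\delta]$. By finite propagation speed \cite{CGT}, $F(\mathsf L)$ maps $C_0^\infty(U_R)$ into $C_0^\infty(U_{2R})$ if $\delta=\delta(R)$ is small. It also commutes with $\Delta$. Convolving $\jp\cdot^\sigma$ with a suitable non-negative Schwartz function gives such an $F$ that is comparable to $\jp\cdot^\sigma$. Hence in an estimate between left-invariant operators on $C_0^\infty(U_{2R})$ we may shift all Sobolev indices by $\sigma$, provided that we pass to $C_0^\infty(U_R)$.
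\end{remark}

\section{The ultra-hyperbolic operator and its Cauchy--Szeg\H{o} integral}\label{s:op}

Let $\varphi^\eta(x)=\int\varphi(x,z)e^{-i\eta\cdot z}\dd z$. Then $(\Delta\varphi)^\eta=\Delta_\eta\varphi^\eta$, where
\[
\Delta_\eta=-\tau\xi\cdot\xi,\qquad \xi=D_x-\tfrac12B_\eta x,\qquad[\xi_j,\xi_k]=-i(B_\eta)_{jk}.
\]
Convolution on $G$ becomes twisted convolution:
\begin{equation}\label{eq:twist}
(\varphi*K)^\eta(x)=\int\varphi^\eta(y)K^\eta(x-y)e^{\frac i2x\cdot B_\eta y}\dd y .
\end{equation}
We use the standard facts on real quadratic operators \cite[Ch.~4]{Fo}. They are essentially self-adjoint on $\cS$, and their unitary groups preserve $\cS$ and act on the operators $x_j,D_j$ by the linear Hamiltonian flow.

\emph{Until the end of Section \ref{s:reg} we assume $r>0$.} In the coordinates of Lemma \ref{lem:normal},
\begin{equation}\label{eq:normal}
\Delta_\eta=-2\xi'\cdot\xi'',\qquad\xi'=D_{x'}-\tfrac a2Ix',\qquad\xi''=D_{x''}-\tfrac b2Ix''.
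\end{equation}
Put $O(t)=e^{-it\Delta_\eta}Oe^{it\Delta_\eta}$. Then $\dot x'=2\xi''$, $\dot\xi'=-2aI\xi''$ and $\dot\xi''=-2bI\xi'$. With $\mu^2=ab=q(\eta)$ we obtain
\begin{equation}\label{eq:flow}
\xi''(t)=\cos(2\mu t)\,\xi''-b\,\frac{\sin2\mu t}\mu I\xi',\qquad
x'(t)=x'+\frac{\sin2\mu t}\mu\,\xi''-2b\,\frac{\sin^2\mu t}{\mu^2}I\xi'.
\end{equation}
The coefficients are entire functions of $\mu^2$, and the formulas hold for every sign of $q(\eta)$.

Let $\Gamma=\{q>0\}$. We define
\[
\lambda(\eta)=\frac{q(\eta)}{|\eta|}\quad\text{on }\Gamma,\qquad\lambda=0\quad\text{elsewhere},\qquad\Lambda=\lambda(D_z).
\]
Let $\eta\in\Gamma$ and $\mu>0$. Note that $a\le\lambda(\eta)\le\sqrt2a$. We introduce the variables $y_\pm=(\sqrt a\,x'\pm\sqrt b\,x'')/\sqrt2$ and the operators
\[
\cN_\pm=\tfrac12\big|D_{y_\pm}-\tfrac12Iy_\pm\big|^2-\tfrac n4,\qquad
\cN'=\tfrac1{2a}|\xi'|^2-\tfrac n4,\qquad\cN''=\tfrac1{2b}|\xi''|^2-\tfrac n4 .
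\]
Each of them has spectrum $\mathbb N_0$. The pairs $\cN_+,\cN_-$ and $\cN',\cN''$ commute, and
\begin{equation}\label{eq:osc}
\Delta_\eta=-2\mu(\cN_+-\cN_-),\qquad\cN_++\cN_-=\cN'+\cN''.
\end{equation}
Let $\Pi_k^\eta$ be the orthogonal projection onto $\{\cN_+=\cN_-=k\}$, and put $\Pi^\eta_k=0$ for $\eta\notin\Gamma$. These families define orthogonal projections $\Pi_k$ on $L^2(G)$ which commute with left translations and dilations. We set
\[
S_j=\sum_{k\le j}\Pi_k,\qquad\Pi=\sum_{k\ge0}\Pi_k,\qquad\cT_w=\sum_{k\ge0}w^{2k}\Pi_k\quad(|w|\le\tfrac12),\qquad\cT=\cT_{1/2}.
\]
Thus $\Pi\Delta=\cT\Delta=0$ on $C_0^\infty(G)$, and by approximation on $\mathcal E'(G)$.

We have $2|y_\pm|^2=Q_\eta(x)\pm\mu P(x)$, where
\[
Q_\eta(x)=a|x'|^2+b|x''|^2=|\eta_+|^{-1}\,B_{(\eta_+,0)}x\cdot B_\eta x .
\]
Put $w_\pm=we^{\pm i\theta}$. Then $\cT_w^\eta$ is the mean of $w_+^{\cN_+}w_-^{\cN_-}$ over $\theta$. By Mehler's formula for the twisted Laplacian \cite{Th}, it is the twisted convolution with
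\begin{equation}\label{eq:mehler}
T_w^\eta(x)=\frac{\mu^n}{(2\pi)^{n+1}}\int_0^{2\pi}\prod_\pm(1-w_\pm)^{-\frac n2}\exp\Big\{-\frac{1+w_\pm}{1-w_\pm}\cdot\frac{Q_\eta(x)\pm\mu P(x)}8\Big\}\dd\theta .
\end{equation}

\begin{definition}
The \emph{Cauchy--Szeg\H{o} integral} of $f\in\mathcal E'(G)$ is $\mathcal C_tf=e^{-t\Lambda}\cT f$, $t>0$. By \eqref{eq:mehler} it equals $f*C_t$, where $C_t$ is the tempered distribution
\begin{multline}\label{eq:kernel}
C_t(x,z)=\frac1{(2\pi)^{m+1}\pi^n}\int_\Gamma\int_0^{2\pi}\Big(\frac{q(\eta)}{5-4\cos\theta}\Big)^{\frac n2}\\
\times\exp\Big\{i\eta\cdot z-t\,\frac{q(\eta)}{|\eta|}-\frac{3Q_\eta(x)+4i\sqrt{q(\eta)}\,P(x)\sin\theta}{4(5-4\cos\theta)}\Big\}\dd\theta\dd\eta .
\end{multline}
We say that $f$ satisfies \emph{condition $(H_\rho)$} if for every $\varphi\in C_0^\infty(U_\rho)$ the function $t\mapsto\scal{\mathcal C_tf}\varphi$, $0<t<\rho^2$, extends holomorphically to the disc $|t|<\rho^2$.
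\end{definition}

Note that $f$ satisfies $(H_\rho)$ if and only if $f\circ d_\rho$ satisfies $(H_1)$.

\begin{lemma}\label{lem:hol}
There are $0<c_0\le1$ and $c,C>0$ such that $\lambda$ and $T_w$ extend holomorphically to the points $\omega=\eta+\zeta$ with $\eta\in\Gamma$, $\zeta\in\CC^m$, $|\zeta|\le c_0\lambda(\eta)$, and for $|w|\le\frac12$
\[
|\lambda(\omega)-\lambda(\eta)|\le\tfrac12\lambda(\eta),\qquad|T_w^\omega(x)|\le C|\eta|^ne^{-c\lambda(\eta)|x|^2}.
\]
\end{lemma}
\begin{proof}
The functions $q(\eta)/|\eta|$ and $Q_\eta$ are homogeneous of degree one and holomorphic in a conic neighborhood of $\overline\Gamma\setminus\{0\}$. This gives the first inequality, and also $|Q_\omega-Q_\eta|\le C|\zeta||x|^2\le Cc_0Q_\eta$. Further, $q(\omega)/q(\eta)=1+O(c_0)$, so that $|\mu(\omega)-\mu(\eta)||P|\le Cc_0\mu(\eta)|P|\le Cc_0Q_\eta$. The numbers $(1+w_\pm)/(1-w_\pm)$ have real part at least $\frac13$ and modulus at most $3$. Hence the total exponent in \eqref{eq:mehler} has real part at most $-Q_\eta/12$ at $\eta$, and at most $-Q_\eta/24$ at $\omega$ if $c_0$ is small.
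\end{proof}

\section{A priori estimates}\label{s:est}

In the next three lemmas $0<R\le1$, and $u$ is a smooth function on $\RR^{2n}$ with compact support in $\{|x|<R\}$. The constants depend only on $G$.

We use Nazarov's inequality \cite{Na}. For sets $S,\Sigma\subset\RR$ of finite measure and $v\in L^2(\RR)$ it states that
\[
\|v\|^2\le Ce^{C|S||\Sigma|}\Big(\int_{\RR\setminus S}|v|^2+\int_{\RR\setminus\Sigma}|\hat v|^2\Big).
\]

\begin{lemma}\label{lem:real}
For all $\eta\in\RR^m$,
\begin{align}
\jp\eta^{1/2}\|u\|&\le Ce^{CR^2\lambda(\eta)}\|\Delta_\eta u\|,\label{eq:real}\\
\|\xi u\|&\le C\big(\|\Delta_\eta u\|+\jp\eta\|u\|\big).\label{eq:comm}
\end{align}
\end{lemma}
\begin{proof}
Let $O_1,O_2$ be the multiplications by two linear forms in $x$ of norm one, and suppose that $[O_1,O_2(t)]=ih\ne0$ for some $t>0$. By the Stone--von Neumann theorem, Nazarov's inequality applies to the pair $O_1,O_2(t)/h$. Since $u$ vanishes for $|x|\ge R$, it gives
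\[
\|u\|\le Ce^{CR^2/|h|}\big\|\one_{|x|>R}(e^{it\Delta_\eta}u-u)\big\|\le Ce^{CR^2/|h|}\,t\,\|\Delta_\eta u\|.
\]
Let $e\in\RR^n$ be a unit vector. By \eqref{eq:flow} the pair $(O_1,O_2)=(e\cdot x'',e\cdot x')$ has $h=\mu^{-1}\sin2\mu t$, and the pair $(e\cdot x',Ie\cdot x')$ has $h=-2b\mu^{-2}\sin^2\mu t$. We distinguish three cases.
\begin{itemize}
\item If $b\le1$, take the first pair and $t=\frac12$. Then $h\ge\sin1$.
\item If $b\ge1$ and $a\le1$, take the second pair and $t=b^{-1/2}$. Then $\mu^2t^2=a\le1$ and $|h|\ge2\sin^21$.
\item If $a\ge1$, take the second pair and $t=\mu^{-1}\le b^{-1/2}$. Then $|h|=2a^{-1}\sin^21$.
\end{itemize}
This proves \eqref{eq:real}. Next, $[\Delta_\eta,\tau x\cdot\xi]=2i|\xi|^2+x\cdot M_\eta\xi$ with a matrix $M_\eta=O(|\eta|)$. Applying this to $u$ and pairing with $u$ we find
\[
\|\xi u\|^2\le C\|\Delta_\eta u\|(\|\xi u\|+\|u\|)+C|\eta|\,\|\xi u\|\,\|u\|,
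\]
and \eqref{eq:comm} follows.
\end{proof}

The exponential loss comes only from the low null modes:

\begin{lemma}\label{lem:tail}
For all $\eta\in\RR^m$ and $j\ge0$,
\[
\jp\eta^{1/2}\|u-S_j^\eta u\|\le C\big(1+e^{CR^2\lambda(\eta)-j/16}\big)\|\Delta_\eta u\|.
\]
\end{lemma}
\begin{proof}
Let $\mathcal H=\frac12(|y|^2+|D_y|^2-n)$ on $L^2(\RR^n)$. We first show that for $A>0$ and $v\in L^2(\RR^n)$
\begin{equation}\label{eq:husimi}
\|\one_{\mathcal H>j}v\|^2\le C\big(\|\one_{|y|>A}v\|^2+\|\one_{|D_y|>A}v\|^2+e^{A^2/2-j/8}\|v\|^2\big).
\end{equation}
Let $\|v\|=1$ and $e_p(y)=\pi^{-n/4}e^{ip_2\cdot y-|y-p_1|^2/2}$. Consider the probability density $(2\pi)^{-n}|\scal v{e_p}|^2$ of $p=(p_1,p_2)\in\RR^{2n}$. Its marginals are the convolutions of $|v|^2$ and $|\hat v|^2$ with $\pi^{-n/2}e^{-|y|^2}$, where $\hat v$ is the unitary Fourier transform. If $|y|\le A$ and $|p_1|^2\ge j/2$, then $|p_1-y|^2\ge j/4-A^2$, and likewise for $p_2$. So the probability of $|p|^2\ge j$ is bounded by the right-hand side of \eqref{eq:husimi}.

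On the other hand, the Bargmann transform maps Hermite functions to monomials \cite[Ch.~1]{Fo}. Hence the law of $|p|^2/2$ is the mixture of the Gamma laws with parameters $l+n$ and weights $\|\one_{\mathcal H=l}v\|^2$. By the Paley--Zygmund inequality each of these laws with $l>j$ gives mass at least $\frac18$ to $[j/2,\infty)$. This proves \eqref{eq:husimi}.

For $a\le1$ the lemma follows from \eqref{eq:real}. Let $a\ge1$ and $v=\Pi^\eta u$. By \eqref{eq:osc},
\[
\|u-v\|\le(2\mu)^{-1}\|\Delta_\eta u\|\le b^{-1/2}\|\Delta_\eta u\|,\qquad
\|v-S_j^\eta u\|\le\|\one_{\cN'>j}v\|+\|\one_{\cN''>j}v\|.
\]
We have $e^{it\Delta_\eta}v=v$ for all $t$. At $t=\pi/(4\mu)$ formula \eqref{eq:flow} gives $\cN''(t)=\cN'$, so the last two norms are equal.

Put $y=\sqrt{a/2}\,x'$ and $A=R\sqrt{a/2}$. Then $\cN'=\frac14|D_y-Iy|^2-\frac n4$, and $\mathcal H-\cN'=\frac14|D_y+Iy|^2-\frac n4$ is non-negative and commutes with $\cN'$. Thus $\|\one_{\cN'>j}v\|\le\|\one_{\mathcal H>j}v\|$. At $t=\pi/(2\mu)$ formula \eqref{eq:flow} gives $y(t)=-ID_y$, whence
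\[
\|\one_{|D_y|>A}v\|=\|\one_{|y|>A}v\|\le\|u-v\|.
\]
It remains to apply \eqref{eq:husimi}, with $x''$ as a parameter, and to estimate $\|v\|\le\|u\|$ by \eqref{eq:real}.
\end{proof}

To localize in $z$ we also need complex frequencies. We extend $q$, $B$ and $\Delta_\eta$ polynomially to $\CC^m$.

\begin{lemma}\label{lem:complex}
Let $\omega=\eta+i\zeta$ with $\eta\in\Gamma$, $\zeta\in\RR^m$ and $|\zeta|\le\lambda(\eta)$. Then
\[
\|u\|_{L^\infty}\le C\jp\eta^Ce^{CR^2\lambda(\eta)}\|\Delta_\omega u\|_{C^{2n+1}}.
\]
\end{lemma}
\begin{proof}
Write $q=q(\omega)$, $B=B_\omega$ and $\lambda=\lambda(\eta)$. For $\kappa\ge0$ put
\[
\mathcal I_\kappa v(x)=(4\pi)^{-n}\int v(y)\exp\big\{\tfrac i4\kappa P(x-y)+\tfrac i2x\cdot By\big\}\dd y .
\]
The transpose of $\xi$, acting in $y$, multiplies the exponential by $\frac12(\kappa\tau+B)(x-y)$. By \eqref{eq:cliff} the transpose of $-\Delta_\omega$ therefore multiplies it by $\frac14(\kappa^2+q)P(x-y)-in\kappa$. As $n$ is even, no roots occur in the resulting identity
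\[
\partial_\kappa\big[(\kappa^2+q)^{n/2}\mathcal I_\kappa u\big]=-i(\kappa^2+q)^{n/2-1}\mathcal I_\kappa\Delta_\omega u .
\]
Convolution with $(\kappa/4\pi)^ne^{i\kappa P/4}$ is the Fourier multiplier $e^{-iP(D)/\kappa}$. Hence $\kappa^n\mathcal I_\kappa u(x)\to u(x)$ as $\kappa\to\infty$. For the same reason, if $|x|\le4R$ and $v$ is supported in $\{|y|<R\}$, then
\[
|\mathcal I_\kappa v(x)|\le C(1+\kappa)^{-n}\jp\eta^{2n+1}e^{CR^2\lambda}\|v\|_{C^{2n+1}}.
\]
Integration over $0<\kappa<\infty$ gives, for $|x|\le4R$,
\begin{equation}\label{eq:parity}
|u(x)-q^{n/2}\mathcal I_0u(x)|\le M_1:=C\jp\eta^{3n}e^{CR^2\lambda}\|\Delta_\omega u\|_{C^{2n+1}}.
\end{equation}

By Lemma \ref{lem:normal} there is a real unit vector $e$ with $|B_\eta e|=a$, so that $|Be|\le C\lambda$. Fix $|x|\le R$ and consider the entire function $F(\theta)=q^{n/2}\mathcal I_0u(x+\theta Re)$. On the disc $|\theta|\le4$ we have $|F|\le M_2\|u\|_{L^\infty}$ with $M_2=C\jp\eta^ne^{CR^2\lambda}$. On the segment $[2,3]$ we have $|F|\le M_1$, by \eqref{eq:parity} and the support condition. The two-constants theorem yields an absolute constant $0<\nu<1$ with $|F(0)|\le M_1^\nu(M_2\|u\|_{L^\infty})^{1-\nu}$. Using \eqref{eq:parity} again we get
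\[
\|u\|_{L^\infty}\le M_1+M_1^\nu(M_2\|u\|_{L^\infty})^{1-\nu}.
\]
Thus $\|u\|_{L^\infty}\le C(1+M_2^{1/\nu-1})M_1$.
\end{proof}

We now return to $G$. For $0<\varepsilon\le1$ we use the partition of unity
\[
A_j=e^{-2\varepsilon\Lambda}\frac{(2\varepsilon\Lambda)^j}{j!},\qquad\sum_{j\ge0}A_j=1,\qquad A_j\le2^je^{-\varepsilon\Lambda}.
\]
Put $\mathcal R=\sum_jA_j(1-S_j)$ and $\Theta=\jp{D_z}^{1/2}$. With strong convergence on each $W^\sigma$,
\begin{equation}\label{eq:decomp}
1=\mathcal R+\sum_{j\ge0}A_jS_j .
\end{equation}

\begin{corollary}\label{cor:apriori}
There is $c_1>0$ such that for $R^2\le c_1\varepsilon$, $\sigma\in\RR$ and $\varphi\in C_0^\infty(U_R)$
\begin{gather}
\|\Theta e^{-\varepsilon\Lambda/2}\varphi\|_\sigma+\|\Theta\mathcal R\varphi\|_\sigma\le C_{\sigma,R}\|\Delta\varphi\|_\sigma,\label{eq:ap1}\\
\|\varphi\|_{\sigma+1}\le C_{\sigma,R}\Big(\|\Delta\varphi\|_\sigma+\|\varphi\|_\sigma+\sum_k\|\partial_{z_k}\varphi\|_\sigma\Big).\label{eq:ap2}
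\end{gather}
\end{corollary}
\begin{proof}
By Remark \ref{rem:shift} it suffices to treat $\sigma=0$. We integrate Lemmas \ref{lem:real} and \ref{lem:tail} in $\eta$. For the term with $\mathcal R$ note that
\[
\sum_je^{-2\varepsilon\lambda}\frac{(2\varepsilon\lambda)^j}{j!}e^{CR^2\lambda-j/16}=\exp\big\{CR^2\lambda-2\varepsilon\lambda(1-e^{-1/16})\big\}\le1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:off}
There are $M_0$ and $C_1\ge1$, depending only on $G$, with the following property. If $R\le1$, $\varphi\in C_0^\infty(U_R)$, $|w|\le\frac12$, $t\ge0$ and $j\ge0$, then
\[
\big|\Lambda^je^{-t\Lambda}\cT_w\varphi(g)\big|\le C\,j!\,\big(C_1|g|^{-2}\big)^j\|\Delta\varphi\|_{M_0}\qquad\text{for }|g|\ge C_1R .
\]
The same holds for right-invariant derivatives of order at most $N$, with $M_0+N$ in place of $M_0$ and $C=C_N$.
\end{proposition}
\begin{proof}
By \eqref{eq:twist} the function to be estimated is
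\[
(2\pi)^{-m}\int_\Gamma\lambda(\eta)^je^{-t\lambda(\eta)}\int\Big[e^{i\eta\cdot z}\,T_w^\eta(x-y)\,e^{\frac i2(x-y)\cdot B_\eta y}\Big]\varphi^\eta(y)\dd y\dd\eta .
\]
Choose a unit vector $e$ with $e\cdot z=|z|$, and replace $\eta$ by $\omega=\eta+i\theta c_0\lambda(\eta)e$, where $0\le\theta\le1$. Write $\lambda=\lambda(\eta)$. By Lemma \ref{lem:hol} the square bracket is then bounded by
\[
C|\eta|^n\exp\big\{-\lambda\big(\theta c_0|z|+c|x-y|^2-\theta R|x-y|\big)\big\}\le C|\eta|^ne^{-\theta\lambda(c'|g|^2-CR^2)}.
\]
Also $|\varphi^\omega|\le C_{\varphi,l}\jp\eta^{-l}e^{\theta\lambda R^2}$ for every $l$. So for large $C_1$ the integrand is bounded and rapidly decreasing, uniformly in $\theta$. The deformation is Lipschitz and fixes $\partial\Gamma$. By Stokes' theorem we may therefore take $\theta=1$.

On this contour we apply Lemma \ref{lem:complex}, followed by the Paley--Wiener estimate for $\Delta\varphi$. For a suitable $M_0$ we obtain
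\[
|\varphi^\omega|\le C\jp\eta^{-n-m-1}e^{CR^2\lambda}\|\Delta\varphi\|_{M_0}.
\]
Moreover $|\lambda(\omega)^je^{-t\lambda(\omega)}|\le(2\lambda)^j$. For large $C_1$ the integral is thus at most
\[
C\|\Delta\varphi\|_{M_0}\sup_{\lambda>0}(2\lambda)^je^{-c'\lambda|g|^2/2}\le C\,j!\,\big(4/(c'|g|^2)\big)^j\|\Delta\varphi\|_{M_0}.
\]
The last assertion holds because the $Y_i$ commute with all operators involved.
\end{proof}

\section{On the local solvability of $\Delta_{r,s}u=f$}\label{s:local}

We fix a real function $\chi\in C_0^\infty(U_1)$ with $\chi=1$ on $U_{1/2}$.

\begin{lemma}\label{lem:nec}
There is $0<c_2<1$ such that $f\in\mathcal E'(G)$ satisfies $(H_{c_2\rho})$ whenever $\Delta u=f$ has a solution $u\in\mathcal D'(U_\rho)$.
\end{lemma}
\begin{proof}
We may assume $\rho=1$. The distribution $f_1=f-\Delta(\chi u)$ has compact support and vanishes on $U_{1/2}$, and $\mathcal C_tf_1=\mathcal C_tf$. Let $\varphi\in C_0^\infty(U_R)$ with $R=1/(4C_1)$. Proposition \ref{prop:off}, used for $|g|\ge\frac14$, gives
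\[
\big|\partial_t^j\scal{\mathcal C_tf}\varphi\big|=\big|\scal{f_1}{\Lambda^je^{-t\Lambda}\cT\varphi}\big|\le C_{f_1,\varphi}\,j!\,(16C_1)^j
\]
uniformly in $t\ge0$. So the Taylor series at $0$ converges for $|t|<1/(16C_1)$ and represents the function for positive $t$ in this disc.
\end{proof}

For the converse we estimate the terms of \eqref{eq:decomp}. The idea is to distribute $\Lambda^j$ equally between $f$ and $\varphi$. Near the origin the factor containing $f$ is small, and away from the origin the factor containing $\varphi$ is small.

\begin{lemma}\label{lem:suff}
There are $c_3,C_2>0$, depending only on $G$, with the following property. If $f\in\mathcal E'(G)$ satisfies $(H_1)$, then there is $M\ge0$ such that for $0<\varepsilon\le\frac14$ and $R^2=c_3\varepsilon$
\[
|\scal f{A_jS_j\varphi}|\le C_{f,\varepsilon}\,(C_2\sqrt\varepsilon)^j\|\Delta\varphi\|_M,\qquad\varphi\in C_0^\infty(U_R),\quad j\ge0 .
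\]
\end{lemma}
\begin{proof}
Take $c_3=\min(c_1,C_1^{-2})$, so that $C_1R\le\frac12$. By $(H_1)$ the distributions $\Lambda^j\cT f/(2^jj!)$ form a weakly bounded set in $\mathcal D'(U_1)$. The Banach--Steinhaus theorem gives an integer $N\ge0$ such that $f\in W^{-N}$ and
\begin{equation}\label{eq:BS}
\|\chi\Lambda^j\cT f\|_{-N}\le C2^jj!\qquad\text{for all }j .
\end{equation}
Put $M=M_0+N$, $K=4C_1\ge4$ and
\[
F_j=\frac1{j!}\Lambda^je^{-\varepsilon\Lambda}\cT f,\qquad\Phi_{j,k}=\frac1{j!}\Lambda^je^{-\varepsilon\Lambda}\Pi_k\varphi .
\]
With constants that may depend on $f$ and $\varepsilon$, we claim that
\begin{align*}
\|F_j\|_{-N}&\le C\varepsilon^{-j},&\|\chi F_j\|_{-N}&\le CK^j,\\
\|\Phi_{j,k}\|_N&\le C(2/\varepsilon)^j\|\Delta\varphi\|_M,&\|(1-\chi)\Phi_{j,k}\|_N&\le C4^kK^j\|\Delta\varphi\|_M .
\end{align*}
The two bounds on the left follow from $\lambda^je^{-\delta\lambda}\le j!\,\delta^{-j}$ and \eqref{eq:ap1}. By $(H_1)$ we may expand $\chi F_j$ in powers of $\varepsilon$, and \eqref{eq:BS} bounds its norm by $C2^j(1-2\varepsilon)^{-j-1}\le2C4^j$. For the last bound we recover $\Pi_k$ from $\cT_w$ by Cauchy's formula on $|w|=\frac12$, which costs a factor $4^k$, and apply Proposition \ref{prop:off}. This suffices for $j\ge n+m$, since then $\int_{|g|\ge1/2}|g|^{-4j}\dd g\le C16^j$. For the remaining $j$ we use the bound on $\|\Phi_{j,k}\|_N$.

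Now write $j=j'+j''$ with $|j'-j''|\le1$. Since $\Pi_k=4^k\cT\Pi_k$,
\[
\scal f{A_j\Pi_k\varphi}=4^k(2\varepsilon)^j\,\frac{j'!\,j''!}{j!}\Big(\scal{\chi F_{j'}}{\Phi_{j'',k}}+\scal{F_{j'}}{(1-\chi)\Phi_{j'',k}}\Big).
\]
The modulus is at most $C16^k(2\varepsilon)^j(2K/\varepsilon)^{j/2}\|\Delta\varphi\|_M$. Summation over $k\le j$ proves the lemma with $C_2=16\sqrt{8K}$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $r,s>0$, $f\in\mathcal E'(G_{r,s})$ and $p\in G_{r,s}$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] The equation $\Delta_{r,s}u=f$ has a distribution solution in a neighborhood of $p$.
\item[\textup{(ii)}] There are a neighborhood $U$ of $p$ and $t_0>0$ such that, for every $\varphi\in C_0^\infty(U)$, the function $t\mapsto\scal{\mathcal C_tf}\varphi$ extends holomorphically to $|t|<t_0$.
\end{itemize}
\end{theorem}
\begin{proof}
By left-invariance we may assume $p=0$. Then (ii) says that $(H_\rho)$ holds for some $\rho$, and Lemma \ref{lem:nec} shows that (i) implies (ii).

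Conversely, after a dilation we may assume $(H_1)$. Choose $\varepsilon$ with $C_2\sqrt\varepsilon<1$. From \eqref{eq:decomp}, \eqref{eq:ap1} and Lemma \ref{lem:suff} we obtain $|\scal f\varphi|\le C\|\Delta\varphi\|_M$ on $C_0^\infty(U_R)$. The Hahn--Banach theorem gives $u\in W^{-M}$ with $\Delta u=f$ in $U_R$.
\end{proof}

Since (i) depends only on the germ of $f$ at $p$, so does (ii). The theorem therefore applies to an arbitrary distribution after multiplication by a cut-off function.

\begin{remark}\label{rem:analytic}
In contrast to \cite{GKS}, condition (ii) does not imply that $\cT f$ is real analytic, or even smooth, near $p$. Indeed, $f=\delta_0$ satisfies (i) at every $p\ne0$. By \eqref{eq:kernel}, $\cT\delta_0$ is a smooth function of $x$ with values in $\cS'(\RR^m)$. Its value at $x=0$ is a positive multiple of the inverse Fourier transform of $\max(q,0)^{n/2}$. This homogeneous function is not smooth on $\RR^m\setminus\{0\}$, and by \cite[Theorem 7.1.18]{H2} neither is its Fourier transform.
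\end{remark}

\section{On the regularity of solutions}\label{s:reg}

\begin{lemma}\label{lem:interp}
Let $f\in\mathcal E'(G)$ satisfy $(H_1)$.
\begin{itemize}
\item[\textup{(1)}] Suppose that $|\scal fv|\le C\|\Theta v\|_{-\sigma-1/2}$ for all $v\in\bigcap_lW^l$. Then for each $\sigma'<\sigma+\frac12$ there is $u\in W^{\sigma'}$ with $\Delta u=f$ near $0$.
\item[\textup{(2)}] If $f$ is smooth, then there is a smooth solution in $U_{c_4}$, where $c_4>0$ depends only on $G$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We use the notation of Lemma \ref{lem:suff}, and we may assume $M+\sigma'>0$. Put $\delta=\sigma+\frac12-\sigma'$. By \eqref{eq:ap1} we have on $C_0^\infty(U_R)$
\begin{equation}\label{eq:second}
|\scal f{\mathcal R\varphi}|\le C\|\Delta\varphi\|_{-\sigma-1/2},\qquad|\scal f{A_jS_j\varphi}|\le C2^j\|\Delta\varphi\|_{-\sigma-1/2}.
\end{equation}
Choose an even $\psi\in\cS(\RR)$ with $|1-\psi(y)|\le C|y|^\delta$ and with $\hat\psi$ supported near $0$. For $\varphi\in C_0^\infty(U_{R/2})$ and $0<t\le1$, both $\psi(t\mathsf L)\varphi$ and $\varphi-\psi(t\mathsf L)\varphi$ lie in $C_0^\infty(U_R)$, by Remark \ref{rem:shift}. We apply Lemma \ref{lem:suff} to the first function and \eqref{eq:second} to the second:
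\[
|\scal f{A_jS_j\varphi}|\le C\big((C_2\sqrt\varepsilon)^jt^{-M-\sigma'}+2^jt^\delta\big)\|\Delta\varphi\|_{-\sigma'}.
\]
With $t=4^{-j/\delta}$ these bounds are summable, provided that
\begin{equation}\label{eq:eps}
C_2\sqrt\varepsilon\;4^{(M+\sigma')/\delta}<1 .
\end{equation}
This holds for small $\varepsilon$, because $M$ does not depend on $\varepsilon$. Then $|\scal f\varphi|\le C\|\Delta\varphi\|_{-\sigma'}$, and there is $u\in W^{\sigma'}$ with $\Delta u=f$ in $U_{R/2}$.

(2) The hypothesis of (1) now holds for every $\sigma$. For $\sigma'=l\in\mathbb N$ take $\delta=M+l$. Then \eqref{eq:eps} holds for an $\varepsilon$ depending only on $G$. So we get solutions $u_l\in W^l$ in one fixed set $U_{R/2}$. Convolve $u_{l+1}-u_l$ on the left with a mollifier of small support. This gives smooth functions $h_l$ with $\Delta h_l=0$ in $U_{R/4}$ and $\|u_{l+1}-u_l-h_l\|_l\le2^{-l}$. Then $u_1+\sum_l(u_{l+1}-u_l-h_l)$ is a smooth solution in $U_{R/4}$.
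\end{proof}

\begin{theorem}\label{thm:reg}
Let $r,s>0$ and $\sigma\in\RR$.
\begin{itemize}
\item[\textup{(1)}] Suppose that $\Delta_{r,s}u=f$ has a distribution solution near $p$. If $f$ is smooth near $p$, then there is a smooth solution near $p$. If $f\in H^\sigma$ near $p$, then for every $\sigma'<\sigma+\frac12$ there is a solution of class $H^{\sigma'}$ in some neighborhood of $p$.
\item[\textup{(2)}] There is $f\in H^\sigma_{\mathrm{loc}}$ for which the equation has a distribution solution near $0$, but no solution of class $H^{\sigma+1/2}$ in any neighborhood of $0$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) We may assume that $p=0$ and that $f$ has small compact support. The smooth case follows from Lemmas \ref{lem:nec} and \ref{lem:interp}. Let $f\in W^\sigma$. By \eqref{eq:ap2}, with $-\sigma-1$ in place of $\sigma$, and the Hahn--Banach theorem we can write near $0$
\[
f=\Delta u_0+f',\qquad f'=f_0+\sum_k\partial_{z_k}f_k,\qquad u_0,f_0,\ldots,f_m\in W^{\sigma+1}\cap\mathcal E'.
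\]
The equation with datum $f'$ is solvable near $0$, so after a dilation $f'$ satisfies $(H_1)$. Also
\[
|\scal{f'}v|\le C\|\Theta^2v\|_{-\sigma-1}\le C\|\Theta v\|_{-\sigma-1/2}.
\]
Hence Lemma \ref{lem:interp} applies to $f'$.

(2) Let $\Gamma'=\{\eta\in\Gamma:\lambda(\eta)\le\log\jp\eta\}$ and $\mathcal X=\one_{\Gamma'}(D_z)W^\sigma$. On $\Gamma'$ we have $\jp\eta^{1/2}e^{-\lambda/2}\ge1$. By \eqref{eq:ap1} with $\varepsilon=1$, the equation is therefore solvable near $0$ for every $f\in\mathcal X$.

Suppose that there is always a solution in $H^{\sigma+1/2}$. Then $\mathcal X$ is the union of the closed, convex, symmetric sets
\[
\big\{f\in\mathcal X:\ |\scal f\varphi|\le l\|\Delta\varphi\|_{-\sigma-1/2}\text{ for all }\varphi\in C_0^\infty(U_{1/l})\big\},\qquad l\in\mathbb N .
\]
By Baire's theorem one of them contains a ball around $0$. By duality and Remark \ref{rem:shift} there is $\rho>0$ with
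\begin{equation}\label{eq:false}
\|\Theta\one_{\Gamma'}(D_z)\varphi\|\le\|\one_{\Gamma'}(D_z)\varphi\|_{1/2}\le C\|\Delta\varphi\|,\qquad\varphi\in C_0^\infty(U_\rho).
\end{equation}

Let $\lambda_0\ge1$. Since $s>0$, there are arbitrarily large $\eta_0\in\Gamma$ with $\lambda(\eta_0)=\lambda_0$. By Lemma \ref{lem:hol} we can choose one for which the ball $|\eta-\eta_0|\le c_0\lambda_0$ lies in $\Gamma'\cap\{|\eta|\ge|\eta_0|/2\}$. Fix $0\ne\beta\in C_0^\infty(\{|\eta|<c_0\})$ and define $h\in\cS(G)$ by
\[
h^\eta(x)=\beta\big((\eta-\eta_0)/\lambda_0\big)\,e^{-Q_\eta(x)/4}.
\]
Then $\cN_\pm h^\eta=0$, so $\Delta h=0$. On the support of $h^\eta$ the number $\mu$ is comparable to $\mu(\eta_0)$, and
\[
|x|^2+|\nabla_\eta Q_\eta|\le\frac{CQ_\eta}{\lambda_0},\qquad
|\nabla_xQ_\eta|^2+|B_\eta x|^2\le C|\eta_0|Q_\eta,\qquad
\int Q_\eta^le^{-Q_\eta/2}\dd x=C_l\,\mu^{-n}.
\]
Plancherel's formula gives, with $C$ independent of $\lambda_0$ and $\eta_0$,
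\[
\big\||g|^2h\big\|\le C\lambda_0^{-1}\|h\|,\qquad\big\||g|^2X_jh\big\|\le C\lambda_0^{-1}|\eta_0|^{1/2}\|h\|.
\]
Insert $\varphi=(\chi\circ d_{1/\rho})h$ into \eqref{eq:false}. The left-hand side is at least $c|\eta_0|^{1/2}(1-C/\lambda_0)\|h\|$, and the right-hand side is at most $C\lambda_0^{-1}|\eta_0|^{1/2}\|h\|$. This is impossible for large $\lambda_0$.
\end{proof}

The radii in Lemmas \ref{lem:nec} and \ref{lem:interp}\,(2) do not depend on $f$, and this leads to a global statement. We need a Runge type lemma. The Gaussian approximation in its proof is in the spirit of M.~S.~Baouendi and F.~Treves \cite{BT}.

\begin{lemma}\label{lem:runge}
There is $0<c_5<1$ such that every smooth solution of $\Delta v=0$ in $U_\rho$ is a limit in $C^\infty(U_{c_5\rho})$ of polynomial solutions.
\end{lemma}
\begin{proof}
Let $\rho=1$ and $\gamma_\nu(x,z)=(\nu/\pi)^{n+m/2}e^{-\nu(x\cdot x+z\cdot z)}$. The functions $v_\nu=\gamma_\nu*(\chi v)$ are entire and tend to $v$ in $C^\infty(U_{1/2})$ as $\nu\to\infty$. Since $\Delta(\chi v)$ vanishes on $U_{1/2}$, the functions $\Delta v_\nu=\gamma_\nu*\Delta(\chi v)$ tend to $0$ uniformly in a fixed complex neighborhood of $0$. The hyperplane $x_1=0$ is non-characteristic. So the Cauchy--Kovalevskaya theorem gives holomorphic functions $w_\nu\to0$ on a fixed polydisc with $\Delta w_\nu=\Delta v_\nu$. In the Taylor series of $v_\nu-w_\nu$, each part that is homogeneous under the dilations of $G$ is a polynomial solution.
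\end{proof}

\begin{theorem}\label{thm:global}
Let $r,s>0$ and $f\in C^\infty(G)$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $f\in\Delta_{r,s}C^\infty(G)$.
\item[\textup{(ii)}] $f\in\Delta_{r,s}\mathcal D'(G)$.
\item[\textup{(iii)}] For every $\rho>0$ there is $\chi_\rho\in C_0^\infty(G)$, equal to $1$ on $U_\rho$, such that $\chi_\rho f$ satisfies $(H_\rho)$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Given (ii), take $\chi_\rho=1$ on $U_{\rho/c_2}$ and apply Lemma \ref{lem:nec}. Given (iii), Lemma \ref{lem:interp} and a dilation provide a smooth solution $u_l$ in $U_l$ for each $l\in\mathbb N$. By Lemma \ref{lem:runge} there are polynomials $h_l$ with $\Delta h_l=0$ such that $u_{l+1}-u_l-h_l$ has norm at most $2^{-l}$ in $C^l(U_{c_5l/2})$. The functions $u_l-h_1-\ldots-h_{l-1}$ converge, with all derivatives on compact sets, to a global solution.
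\end{proof}

\section{On tempered solutions}\label{s:temp}

In this section $r\ge0$. Let $|u|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta u\|$. We call an operator $L$ on $\cS(\RR^\nu)$ an \emph{embedding} if for each $k$ there is an estimate $|u|_k\le C|Lu|_{k'}$. By H\"ormander's division theorem \cite{H1}, every non-zero differential operator with constant coefficients is an embedding. The next lemma adapts the stratification argument used in that paper.

Let $L(\eta)$, $\eta\in\RR^l$, be a differential operator on $\RR^\nu$ whose coefficients are polynomials in $(x,\eta)$. It defines an operator $L$ on $\cS(\RR^\nu\times\RR^l)$. We call a closed set $Z\subset\RR^l$ \emph{controlled} if for each $k$ there is a continuous seminorm $\mathfrak p$ with
\[
\sup_{\eta\in Z,\ |\beta|\le k}\jp\eta^k|\partial_\eta^\beta v(\eta)|_k\le\mathfrak p(Lv),\qquad v\in\cS(\RR^\nu\times\RR^l).
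\]

\begin{lemma}\label{lem:jet}
Let $Z'\subset Z$ be closed sets, where $Z'$ is controlled and may be empty. Put $\varrho(\eta)=\min(1,\mathrm{dist}(\eta,Z'))$. Suppose that for each $k$ there are $k'$ and $C$ with
\[
|u|_k\le C\big(\jp\eta/\varrho(\eta)\big)^{k'}|L(\eta)u|_{k'},\qquad\eta\in Z\setminus Z',\quad u\in\cS(\RR^\nu).
\]
Then $Z$ is controlled.
\end{lemma}
\begin{proof}
The difference $L\partial_\eta^\beta v-\partial_\eta^\beta Lv$ involves only $\eta$-derivatives of order less than $|\beta|$. By induction we find for each $k$ an integer $N$ such that, for $\eta\in Z\setminus Z'$,
\begin{equation}\label{eq:jet}
\sum_{|\beta|\le k}|\partial^\beta_\eta v(\eta)|_k\le C\big(\jp\eta/\varrho(\eta)\big)^N\sum_{|\beta|\le k}|\partial^\beta_\eta(Lv)(\eta)|_N .
\end{equation}
This suffices where $\varrho(\eta)=1$. Otherwise let $\eta_0\in Z'$ be a point nearest to $\eta$, and let $v_0$ be the Taylor polynomial in $\eta$ of $v$ at $\eta_0$, of degree $N+k$. Since $Z'$ is controlled, any given norm of its coefficients is bounded by $\jp\eta^{-K}\mathfrak p(Lv)$, for any $K$ and a suitable $\mathfrak p$. The same is then true for the derivatives of $L(v-v_0)$ on the unit ball around $\eta_0$. Those of order at most $N+k$ vanish at $\eta_0$. By Taylor's formula, those of order at most $k$ gain a factor $\varrho(\eta)^N$ at $\eta$. Now apply \eqref{eq:jet} to $v-v_0$.
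\end{proof}

\begin{lemma}\label{lem:control}
For $L(\eta)=\Delta_\eta$ the set $\{q\le0\}$ is controlled.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:jet} along the chain $\emptyset\subset\{0\}\subset\{q=0\}\subset\{q\le0\}$. In each step we reduce $\Delta_\eta$ to a multiple of a fixed operator by an orthogonal map and a scaling of the variables. The factors that occur are powers of $|\eta|$, of $b$ and, in the last step, of $|a|$. Such losses are allowed, since $|a|$ is comparable to the distance from $\eta$ to $\{q=0\}$. It is therefore enough to show that the fixed operators are embeddings. For $\eta=0$ this is the division theorem.

\emph{The case $q(\eta)=0$, $\eta\ne0$.} Here $r>0$ and $a=0$, and we scale to $b=1$. A Fourier transform in $x'$ turns \eqref{eq:normal} into the family $L'(\theta)=-2\theta\cdot\xi''$, $\theta\in\RR^n$. We must show that $\RR^n$ is controlled for $L'$.

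For $|\theta|=1$, a rotation commuting with $I$ and a conjugation by a fixed quadratic phase transform $\theta\cdot\xi''$ into $D_1$. This is an embedding. So the estimate in Lemma \ref{lem:jet} holds for $L'$ with $Z=\RR^n$ and $Z'=\{0\}$. Moreover, for $|\theta|=1$,
\[
\partial_t^{j+1}\big|_{t=0}(L'v)(t\theta)=(j+1)\,L'(\theta)\,\partial_t^j\big|_{t=0}v(t\theta).
\]
Thus all directional derivatives of $v$ at $0$, and hence all its derivatives there, are bounded by seminorms of $L'v$. So $\{0\}$ is controlled, and Lemma \ref{lem:jet} applies.

\emph{The case $q(\eta)<0$.} By scaling, using \eqref{eq:normal} if $r>0$, we reduce to $\eta_+=0$, $|\eta_-|=1$. Then $\tau B_\eta$ is a symmetric involution that anticommutes with $\tau$. Let $e_1,\ldots,e_n$ be an orthonormal basis of its $1$-eigenspace. In the orthonormal basis $(e_j,\tau e_j)$ the operator $\Delta_\eta$ does not depend on $\eta$, and $e_j\cdot\xi$, $\tau e_j\cdot\xi$ satisfy the canonical commutation relations. A metaplectic operator therefore transforms $\Delta_\eta$ into $2i(y\cdot\partial_y+\frac n2)$ on $\cS(\RR^n_y\times\RR^n_{y'})$. If $(y\cdot\partial_y+\frac n2)u=v$, then
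\[
u(y,y')=\int_0^1t^{\frac n2-1}v(ty,y')\dd t=-\int_1^\infty t^{\frac n2-1}v(ty,y')\dd t,
\]
where the second formula requires $y\ne0$. The first formula for $|y|\le1$ and the second for $|y|\ge1$ show that this operator is an embedding.
\end{proof}

\begin{theorem}\label{thm:temp}
Let $r\ge0$, $s>0$ and $f\in\cS'(G_{r,s})$. Then $\Delta_{r,s}u=f$ has a solution $u\in\cS'(G_{r,s})$ if and only if $\scal fh=0$ for all $h\in\cS(G_{r,s})$ with $\Delta_{r,s}h=0$. For $r=0$ this condition is void. For $r>0$ and $f\in\bigcup_\sigma W^\sigma$ it is equivalent to $\Pi f=0$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. If $r=0$, then $\{q\le0\}=\RR^m$. By Lemma \ref{lem:control} the operator $\Delta$ is then an embedding, and the Hahn--Banach theorem gives $\Delta\cS'=\cS'$.

Let $r>0$. We first solve the equation over $\Gamma$. For $\eta\in\Gamma$ put $V_\theta=e^{i\theta\Delta_\eta/\mu}$. By \eqref{eq:osc} we have $V_\pi=1$, and
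\[
\Pi^\eta=\frac1\pi\int_0^\pi V_\theta\dd\theta,\qquad\mathcal G^\eta:=\frac i{\pi\mu}\int_0^\pi\theta\,V_\theta\dd\theta,\qquad\mathcal G^\eta\Delta_\eta=1-\Pi^\eta .
\]
Let $\varrho=\min(1,\mathrm{dist}(\eta,\partial\Gamma))$. By \eqref{eq:flow} and the symmetric formulas for $\xi'$ and $x''$, conjugation by $V_\theta$ acts on $(x,D_x)$ by a matrix bounded by a power of $\jp\eta/\varrho$. Hence the norm of $V_\theta$ with respect to each $|\cdot|_k$ is bounded by such a power. By Duhamel's formula $V_\theta$ is smooth in $\eta$, and its derivatives obey similar bounds with a finite loss in $k$.

Let $\cS_\Gamma$ consist of all $\varphi\in\cS(G)$ for which $\varphi^\eta$ vanishes outside a compact subset of $\Gamma$. Then $\Pi$ and $\mathcal G$ preserve $\cS_\Gamma$. Taylor's formula at $\partial\Gamma$ absorbs all powers of $1/\varrho$, so $\mathcal G$ is continuous on $\cS_\Gamma$ for the topology of $\cS(G)$. By the Hahn--Banach theorem there is $u_1\in\cS'(G)$ with $\scal{u_1}\varphi=\scal f{\mathcal G\varphi}$ on $\cS_\Gamma$. Put $f_1=f-\Delta u_1$. By hypothesis,
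\begin{equation}\label{eq:used}
\scal{f_1}\varphi=\scal f{\Pi\varphi}=0,\qquad\varphi\in\cS_\Gamma .
\end{equation}
So the partial Fourier transform $\hat f_1$ is supported in $F=\RR^{2n}\times\{q\le0\}$.

Any two points of $\{q\le0\}$ can be joined within this set by a path of length comparable to their distance. Indeed, if their distance is comparable to the larger of their norms, we pass through $0$. Otherwise we scale to a neighborhood of the unit sphere, where the boundary is smooth.

Suppose that $\hat f_1$ is bounded by a Schwartz seminorm involving $k$ derivatives, and let $v$ be a test function supported in a ball of radius one. We combine Taylor's formula along the above paths with Whitney's extension theorem \cite[Ch.~VI, Theorem 4]{St}. This gives a function $w$, supported in the doubled ball, which has the same $k$-jet as $v$ on $F$ and satisfies
\[
\|w\|_{C^k}\le C\max_{|\alpha|\le k+1}\sup_F|\partial^\alpha v|,
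\]
with $C$ independent of the ball. By \cite[Theorem 2.3.3]{H2}, $\hat f_1$ takes the same value on $v$ and $w$. Summing over a partition of unity, and then using Lemma \ref{lem:control}, we find $k'$ and $\mathfrak p$ with
\[
|\scal{f_1}\varphi|\le C\sup_{q(\eta)\le0,\ |\beta|\le k'}\jp\eta^{k'}|\partial_\eta^\beta\varphi^\eta|_{k'}\le\mathfrak p(\Delta\varphi),\qquad\varphi\in\cS(G).
\]
Hence $f_1=\Delta u_2$ for some $u_2\in\cS'(G)$, and $u=u_1+u_2$ is a solution.

The hypothesis was used only in \eqref{eq:used}, so it is equivalent to $\scal f{\Pi\varphi}=0$ on $\cS_\Gamma$. For $f\in W^\sigma$ this says that $\beta(D_z)\Pi f=0$ for all $\beta\in C_0^\infty(\Gamma)$. Letting $\beta$ increase to $\one_\Gamma$ we see that this means $\Pi f=0$.
\end{proof}

In particular, for $r>0$ there is a tempered relative fundamental solution, that is, a solution of $\Delta_{r,s}K=\delta_0-\Pi\delta_0$. For data supported at one point the local and the tempered problem have the same answer:

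\begin{corollary}\label{cor:point}
Let $r,s>0$ and let $f$ be supported at $0$. Then $\Delta_{r,s}u=f$ is solvable near $0$ if and only if it is solvable in $\cS'(G_{r,s})$, and this holds if and only if $\Pi f=0$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:temp} it suffices to show that a local solution forces $\Pi f=0$. After a dilation we have $(H_1)$, and hence \eqref{eq:BS}. Write $f=\sum_if_i$, where $f_i$ is a combination of the $\partial_x^\alpha\partial_z^\beta\delta_0$ with $|\alpha|+2|\beta|=i$. For $\varphi\in C_0^\infty(G)$ and $\rho\to\infty$, \eqref{eq:BS} gives
\[
\sum_i\rho^{2j+i}\scal{\Lambda^j\cT f_i}\varphi=\scal{\Lambda^j\cT f}{\varphi\circ d_\rho}=O(\rho^{2N}).
\]
Thus $\Lambda^j\cT f=0$ for $j>N$. As $\Lambda^j\cT$ is injective on the range of $\Pi$, we get $\Pi f=0$.
\end{proof}

Since $\Pi$ is non-zero and left-invariant, $\Pi\delta_0\ne0$. The case $f=\delta_0$ is therefore the theorem of \cite{BFM} that $\Delta_{r,s}$ has no fundamental solution for $r>0$.

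\end{document}
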